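\documentclass[12pt]{iopart}
\usepackage[numbers]{natbib}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Omegat}{\widetilde\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Sharp convergence of inverse Born series]{Sharp convergence conditions for
inverse Born series and restarted inverse Born series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a map between Banach spaces with Born coefficients
$\|a_n\|\le\alpha\mu^n$, and let $b_1$ be a regularized inverse of $a_1$. We
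prove that the classical inverse Born series has a positive radius of
convergence for every choice of $a_2,a_3,\ldots$ if and only if
$b_1a_1b_1=b_1$ or $b_1a_1$ has spectral radius less than one. We find the
optimal radius when $b_1a_1b_1=b_1$ and when $\|b_1a_1\|<1$, with stability and
error estimates. In particular, the optimal form of the convergence condition
of Bardsley and Guevara Vasquez for data $d$ is $\mu\|b_1\|(\alpha+\|d\|)<1$.
For the modified series of Hoskins and Schotland, the optimal radius is more
than three times the one they obtained. We also settle the conjecture on the
order of the series restarted after $k$ terms. The order is $k+1$, throughout
the optimal ball, if $b_1$ is updated compatibly. It can be one for every $k$ if
a truncated singular value decomposition is recomputed at each step. For the
Schr\"odinger problem with one internal measurement and Tikhonov regularization
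we compute the radius of convergence exactly, and it tends to zero with the
regularization parameter.
\end{abstract}

\ams{65N21, 65J15, 47J07}
\maketitle

\section{Introduction}\label{sec:intro}
We study the recovery of a perturbation $h$ of a known parameter $x_0$ from
\begin{equation}\label{eq:born}
 d(h)=f(x_0+h)-f(x_0)=\sum_{n=1}^\infty a_n(h^{\otimes n}),
 \qquad \|a_n\|\le\alpha\mu^n,\quad \|h\|<1/\mu .
\end{equation}
Here $f$ maps a neighborhood of $x_0$ in a Banach space $X$ to a Banach space
$Y$, and the $a_n$ are bounded $n$-linear maps. The scalars may be real or
complex. An inverse Born series approximates $h$ by a power series in the data.
It is built from the $a_n$ and from one linear operator $b_1\in\cL(Y,X)$, which
plays the role of an inverse of $a_1$. Such series are used in optical
tomography \cite{MOS,MS}, in electrical impedance tomography \cite{AMS}, on
graphs \cite{CGHS} and for the Schr\"odinger problem with discrete internal
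measurements \cite{BGV}.

Extending work of Moskow and Schotland \cite{MS}, Bardsley and Guevara Vasquez
\cite{BGV} proved that the inverse Born series for data $d$ converges when
\begin{equation}\label{eq:bgv}
 (1+\alpha)\mu\|b_1\|<1\quad\text{and}\quad(1+\alpha)\mu\|b_1\|\|d\|<1 .
\end{equation}
The first condition forces $\|b_1a_1\|<1$. It therefore excludes true inverses,
and also pseudoinverses obtained from a truncated singular value decomposition
(SVD). The same paper introduces the method RIBS($k$), which restarts the series
after $k$ terms. Its convergence is left open there, and its order is
conjectured to be $k$.

Hoskins and Schotland \cite{HS} removed the restriction on $b_1$ by changing the
recursion that defines the series. Using Bloch radii, they showed that their
modified series converges when
\begin{equation}\label{eq:hs}
 \|b_1d\|<r_{\rm HS}=\frac{\sqrt{16c^2+1}-4c}{2\mu},\qquad
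 c=\max\{2,\alpha\mu\|b_1\|\}.
\end{equation}
This is the criterion used in current work \cite{DMS,MMS,STW}. The two series
agree when $b_1=a_1^{-1}$ \cite{HS}, and their individual terms are close when
$b_1a_1$ is close to the identity \cite{IM}. We shall see that their convergence
can nevertheless be very different.

In section~\ref{sec:born} we characterize the operators $b_1$ for which the
classical series converges locally, and we give optimal radii for both series.
The examples proving optimality are in section~\ref{sec:ex}. In
section~\ref{sec:ribs} we prove convergence of RIBS($k$) and settle the
conjecture on its order. The Schr\"odinger problem is treated in
section~\ref{sec:schro}, and section~\ref{sec:disc} discusses what remains open.
The longer proofs are collected in \ref{app:series} and \ref{app:ribs}.

\section{Inverse Born series in Banach spaces}\label{sec:born}
We define the two series in section~\ref{sec:def} and reduce the classical one
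to a functional equation in section~\ref{sec:feq}. The convergence results are
stated in section~\ref{sec:conv}.

\subsection{Classical and modified series}\label{sec:def}
Throughout, $s=(s_1,\ldots,s_m)$ under a summation sign runs over $m$-tuples of
positive integers, and $|s|=s_1+\cdots+s_m$.

\begin{definition}
The {\em classical} inverse Born series \cite{MOS,MS,BGV} is
$\sum_{n\ge1}b_n(d^{\otimes n})$, where
\begin{equation}\label{eq:classical}
 b_n=-\Big(\sum_{m=1}^{n-1}\sum_{|s|=n}
 b_m(a_{s_1}\otimes\cdots\otimes a_{s_m})\Big)b_1^{\otimes n},\qquad n\ge2.
\end{equation}
The {\em modified} inverse Born series \cite{HS} is $\sum_{n\ge1}h_n$, where
$h_1=b_1d$ and
\begin{equation}\label{eq:modified}
 h_n=-\sum_{m=2}^n\sum_{|s|=n}b_1a_m(h_{s_1}\otimes\cdots\otimes h_{s_m}),
 \qquad n\ge2.
\end{equation}
We call $b_1$ an {\em outer inverse} of $a_1$ if $b_1a_1b_1=b_1$.
\end{definition}

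Left inverses, right inverses and truncated SVD pseudoinverses are outer
inverses. In Hilbert spaces, the Tikhonov inverse
$b_1=(a_1^*a_1+\tau I)^{-1}a_1^*$ with $\tau>0$ satisfies $\|b_1a_1\|<1$ instead.

\subsection{A functional equation}\label{sec:feq}
We write
\[
 A_n=b_1a_n,\quad P=b_1a_1,\quad p=\|P\|,\quad
 N(z)=\sum_{n\ge2}A_n(z^{\otimes n}),\quad F=P+N,
\]
so that $F(h)=b_1d(h)$. Let $\kappa>0$ be any constant such that
\begin{equation}\label{eq:kappa}
 \|A_n\|\le\kappa\mu^{n-1}\quad\text{for $n\ge2$}.
\end{equation}
For $b_1\neq0$ one can always take $\kappa=\alpha\mu\|b_1\|$. The series $N$ is
majorized by
\[
 \psi(t)=\sum_{n\ge2}\kappa\mu^{n-1}t^n=\frac{\kappa\mu t^2}{1-\mu t}.
\]

\begin{lemma}\label{lem:feq}
We have $b_n=c_nb_1^{\otimes n}$, where $c_1=I$ and
\begin{equation}\label{eq:cn}
 c_n=-\sum_{m=1}^{n-1}\sum_{|s|=n}c_m(A_{s_1}\otimes\cdots\otimes A_{s_m}),
 \qquad n\ge2.
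\end{equation}
The series $C(z)=\sum_nc_n(z^{\otimes n})$ is the unique formal solution of
\begin{equation}\label{eq:feq}
 C(z)+C(F(z))-C(Pz)=z.
\end{equation}
If $b_1$ is an outer inverse, the classical and modified series have the same
terms.
\end{lemma}

\subsection{Convergence, stability and error}\label{sec:conv}
Our first theorem identifies the regularized inverses with which the classical
series can be used. Let $\rho(P)=\lim\|P^j\|^{1/j}$ be the spectral radius.

\begin{theorem}[Characterization of local convergence]\label{thm:char}
For $a_1\in\cL(X,Y)$ and $b_1\in\cL(Y,X)$ the following are equivalent.
\begin{enumerate}
 \item[(i)] Either $b_1a_1b_1=b_1$ or $\rho(b_1a_1)<1$.
 \item[(ii)] For every Born series \eqref{eq:born} with first coefficient $a_1$,
 the classical series converges for all sufficiently small $d\in Y$.
 \item[(iii)] For every such Born series, the classical series converges for
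 the exact data $d=d(h)$ of all sufficiently small $h\in X$.
\end{enumerate}
In (ii) and (iii), the constants $\alpha,\mu$ and the meaning of ``sufficiently
small'' may depend on the Born series.
\end{theorem}

The next two theorems quantify the two alternatives in (i).

\begin{theorem}[Optimal radius when $b_1a_1$ is a contraction]\label{thm:contr}
Assume $p<1$ and let
\begin{equation}\label{eq:R}
 R=\frac{1-p}{\mu(1-p+\kappa)}.
\end{equation}
Then $\|b_n(d^{\otimes n})\|\le R\,(\|b_1d\|/R)^n$ for all $n$, so the classical
series converges when $\|b_1d\|<R$. Its sums $h_*,h_*'$ for two such data $d,d'$
satisfy
\begin{equation}\label{eq:stab1}
 \|h_*-h_*'\|\le\frac{\|b_1(d-d')\|}{(1-\|b_1d\|/R)(1-\|b_1d'\|/R)}.
\end{equation}
If $\|h\|<R$, the series converges for $d=d(h)$, and
\begin{equation}\label{eq:err1}
 h-h_*=C(h)-C(Ph),\qquad
 \|h-h_*\|\le\frac{\|(I-b_1a_1)h\|}{(1-\|h\|/R)(1-\|Ph\|/R)}.
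\end{equation}
For all $p\in[0,1)$ and $\kappa,\mu>0$ there is an example with
$\|h\|=\|b_1d(h)\|=R$ in which the series diverges.
\end{theorem}

In terms of the quantities that appear in \eqref{eq:bgv}, this gives a necessary
and sufficient condition.

\begin{corollary}\label{cor:opt}
Let $\alpha,\mu,\beta,\eta>0$. The classical series converges for all $X$, $Y$,
all $f$ satisfying \eqref{eq:born}, and all $b_1,d$ with $\|b_1\|=\beta$ and
$\|d\|=\eta$, if and only if
\[
 \mu\beta(\alpha+\eta)<1 .
\]
\end{corollary}

For outer inverses the relevant function is $\chi(t)=t-\psi(t)$. It is strictly
concave on $[0,1/\mu)$ and attains its maximum $r$ at $t_c$, where
\begin{equation}\label{eq:r}
 r=\frac{(\sqrt{1+\kappa}-\sqrt\kappa)^2}{\mu},\qquad
 t_c=\frac1\mu\Big(1-\sqrt{\frac{\kappa}{1+\kappa}}\Big).
\end{equation}
For $0\le\delta\le r$ let $t_-(\delta)\le t_c\le t_+(\delta)$ be the solutions
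of $\chi(t)=\delta$, so that
\begin{equation}\label{eq:factor}
 \chi(t)-\delta=\frac{(1+\kappa)\mu\,(t-t_-(\delta))(t_+(\delta)-t)}{1-\mu t}.
\end{equation}

\begin{theorem}[Optimal radius for outer inverses and for the modified series]
\label{thm:outer}
The following holds for the modified series with any $b_1$, and for the
classical series when $b_1$ is an outer inverse. If $\delta=\|b_1d\|\le r$, the
series converges absolutely, and its sum $h_*$ satisfies
\begin{equation}\label{eq:tail}
 \|h_*\|\le t_-(\delta),\qquad
 \Big\|h_*-\sum_{j=1}^nh_j\Big\|\le t_c\,(\delta/r)^{n+1}.
\end{equation}
If $\delta<r$ and $\delta'=\|b_1d'\|<r$, then
\begin{equation}\label{eq:stab2}
 \|h_*-h_*'\|\le\frac{t_-(\delta)-t_-(\delta')}{\delta-\delta'}\,\|b_1(d-d')\|,
\end{equation}
where the quotient is a derivative if $\delta=\delta'$. If $d=d(h)+e$ with
$\delta\le r$ and $\|h\|<t_+(\delta)$, then
\begin{equation}\label{eq:err2}
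 \|h-h_*\|\le\frac{1-\mu\|h\|}{(1+\kappa)\mu\,(t_+(\delta)-\|h\|)}\,
 \|(I-b_1a_1)h-b_1e\|.
\end{equation}
For all $\kappa,\mu>0$, the radius $r$ and the constants in \eqref{eq:stab2} and
\eqref{eq:err2} are optimal.
\end{theorem}

\begin{remark}
With $\kappa=\alpha\mu\|b_1\|$ we have $r>1/((4\kappa+2)\mu)\ge1/(5c\mu)$ and
$r_{\rm HS}<1/(16c\mu)$. Hence $r>3.2\,r_{\rm HS}$. The error estimate in
\cite{HS} requires $\|h\|<t_c$, and our proof of \eqref{eq:err2} refines the one
given there. The convergence proof is Cauchy's method of majorants. For maps
with invertible derivative, majorants of the form $\chi$ and the resulting exact
radii are known, see Wang \cite{Wang}.
\end{remark}

\section{Examples of extremal and divergent series}\label{sec:ex}
The examples below prove the optimality statements of section~\ref{sec:conv}.
They work over $\complex$ as well as over $\real$.

\subsection{Optimality of the radius $R$}\label{sec:swap}
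Let $\varphi(t)=pt+\psi(t)=\sum_n\varphi_nt^n$, where $0\le p<1$. By
\eqref{eq:R} we have $\varphi(R)=R$.
\begin{itemize}
 \item {\bf Parameter and measurement space:} $X=Y=\real^2$, Euclidean norm.
 \item {\bf Forward map:} $f(\xi,\eta)=\beta^{-1}(\varphi(\eta),\varphi(\xi))$,
 expanded about the origin.
 \item {\bf Regularized inverse:} $b_1=\beta I$ with $\beta>0$.
\end{itemize}
The operator $A_n$ is $\varphi_n$ times the coordinatewise product of its
arguments, followed by an exchange of the coordinates. So $\|A_n\|=\varphi_n$.

For a scalar power series $u$ let $(Tu)(t)=u(\varphi(t))-u(pt)$. The operator
$T$ preserves nonnegativity of coefficients and raises the order of vanishing at
$0$. Put $u_0(t)=t$, $u_j=T^ju_0$ and $M=\sum_{j\ge0}u_j$, so that $M-TM=u_0$.
The series $W(\xi,\eta)=M(\xi)-M(\eta)$ satisfies
\[
 W+W\circ F-W\circ P=(M-TM)(\xi)-(M-TM)(\eta)=\xi-\eta .
\]
This equation determines $W$ degree by degree. By \eqref{eq:feq}, $W$ is
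therefore the difference of the two components of $C$. Since $u_j$ vanishes to
order at least $j+1$,
\[
 u_{j+1}(R)=u_j(R)-u_j(pR)\ge(1-p^{j+1})\,u_j(R).
\]
Thus $u_j(R)\ge R\prod_{i\ge1}(1-p^i)>0$ for all $j$, and $M(R)=\infty$. The
classical series consequently diverges whenever $b_1d=(t,0)$ with $t\ge R$. This
includes $d=d(h)$ for $h=(0,R)$.

\subsection{Optimality of the radius $r$}\label{sec:scalar}
\begin{itemize}
 \item {\bf Parameter and measurement space:} $X=Y=\real$.
 \item {\bf Forward map:} $f(x)=\beta^{-1}(\lambda x-\psi(x))$, expanded about $0$.
 \item {\bf Regularized inverse:} $b_1=\beta$, an outer inverse when $\lambda=1$.
\end{itemize}
For every $\lambda$ the modified series is the formal inverse of $\chi$,
evaluated at $b_1d$. By lemma~\ref{lem:maj} below, it diverges for $b_1d>r$ and
has the sum $t_-(b_1d)$ for $0\le b_1d\le r$. For $d,d',h\ge0$ there is equality
in \eqref{eq:stab2}. There is also equality in \eqref{eq:err2}, by
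\eqref{eq:factor} and because $(I-b_1a_1)h-b_1e=\chi(h)-b_1d$.

If $\kappa=\alpha\mu\beta$ and $|\lambda|\le\kappa$, the example satisfies
\eqref{eq:born}. A nonzero outer inverse requires $\alpha\mu\|b_1\|\ge1$, and
then $\lambda=1$ is allowed. So $r$ is also optimal as a function of $\alpha$,
$\mu$ and $\|b_1\|$.

\subsection{Scalar Neumann series}\label{sec:neumann}
\begin{itemize}
 \item {\bf Parameter and measurement space:} $X=Y=\real$.
 \item {\bf Forward map:} $f(x)=\beta^{-1}\lambda x/(1-\mu x)$, expanded about $0$.
 \item {\bf Regularized inverse:} $b_1=\beta$, so that $b_1a_1=\lambda$.
\end{itemize}
The radius of convergence of the classical series in the variable $b_1d$ is
\[
 \begin{cases}
 (1-\lambda)/\mu&\text{if $0<\lambda<1$},\\
 1/\mu&\text{if $\lambda=1$},\\
 0&\text{if $|\lambda|\ge1$ and $\lambda\ne1$}.
 \end{cases}
\]
The first case is a special case of lemma~\ref{lem:stieltjes}. In the second,
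$C(z)=z/(1+\mu z)$. The third is remark~\ref{rem:scalar}. In particular, when
$p\ge1$ no positive radius can be guaranteed from $p$, $\kappa$ and $\mu$ alone.

\begin{proof}[Proof of corollary~\ref{cor:opt}]
Let $\kappa=\alpha\mu\beta$, so that $p\le\kappa$. The condition reads
$\beta\eta<(1-\kappa)/\mu$. If it holds, then $p<1$ and $R\ge(1-\kappa)/\mu$, so
theorem~\ref{thm:contr} applies. If it fails and $\kappa<1$, use
section~\ref{sec:swap} with $p=\kappa$ and $d=(\eta,0)$. If $\kappa\ge1$, use the
present example with $\lambda=-1$. Both examples satisfy \eqref{eq:born}.
\end{proof}

\section{Convergence of restarted inverse Born series}\label{sec:ribs}
Let $\|x-x_0\|\le t<1/\mu$. Expanding \eqref{eq:born} about $x$ gives Born
coefficients $a_m[x]$, with $a_1[x]=f'(x)$ and
\begin{equation}\label{eq:shift}
 \|b_1(f'(x)-a_1)\|\le\psi'(t),\qquad
 \|b_1a_m[x]\|\le\psi_m(t):=\frac{\psi^{(m)}(t)}{m!}\quad(m\ge2).
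\end{equation}
Indeed, $a_n$ contributes $\binom nm$ terms to $a_m[x]$, each with $n-m$
arguments equal to $x-x_0$. Given operators $b_1[x]$, define $b_j[x]$ from the
$a_m[x]$ by \eqref{eq:classical}. For measurements $y$, the method RIBS($k$) of
\cite{BGV} is
\begin{equation}\label{eq:ribs}
 x_{n+1}=x_n+\sum_{j=1}^kb_j[x_n](e_n^{\otimes j}),\qquad e_n=y-f(x_n).
\end{equation}
By \eqref{eq:feq}, the step does not depend on which multilinear forms represent
the Taylor coefficients of $f$.

When $b_1[x]=f'(x)^{-1}$, these methods form Euler's family of iterations. In
that case the order $k+1$ is classical, and convergence under point estimates
was studied by Shub and Smale \cite{SS} and by Wang, Zheng and Han \cite{WZH}.
We are interested in derivatives that are not invertible.

\subsection{Convergence in the optimal ball}
\begin{definition}
Let $b_1$ be an outer inverse of $a_1$. Operators $b_1[x]\in\cL(Y,X)$, defined
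for $\|x-x_0\|<t_c$, are {\em compatible} with $b_1$ if
\begin{equation}\label{eq:compat}
 b_1f'(x)b_1[x]=b_1\quad\text{and}\quad
 \|b_1[x]e\|\le\frac{\|b_1e\|}{\chi'(\|x-x_0\|)}\quad\text{for all $e\in Y$}.
\end{equation}
\end{definition}

A compatible family always exists. Following Nashed and Chen \cite{NC}, take
\begin{equation}\label{eq:update}
 b_1[x]=(I+Q)^{-1}b_1,\qquad Q=b_1(f'(x)-a_1).
\end{equation}
The norm bound follows from \eqref{eq:shift}. The range of
$b_1[x]=b_1-Qb_1[x]$ lies in $\ran b_1$, where $P$ is the identity. Hence
$b_1f'(x)b_1[x]=(P+Q)b_1[x]=b_1$.

If $X,Y$ are Hilbert spaces and $a_1$ is onto, the Moore--Penrose inverses
$f'(x)^\dagger$ are compatible with $b_1=a_1^\dagger$. In this case $b_1$ is
injective, so \eqref{eq:update} is a right inverse of $f'(x)$, and
$f'(x)^\dagger e$ is the preimage of $e$ of least norm.

\begin{theorem}[Convergence of RIBS($k$) in the optimal ball]\label{thm:ribs}
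Let $b_1[x]$ be compatible with an outer inverse $b_1$, and assume that
$\delta=\|b_1(y-f(x_0))\|\le r$. For every $k\ge1$ the iterates \eqref{eq:ribs}
are well defined and converge to a solution $x_*$ of $b_1(y-f(x))=0$, with
\begin{equation}\label{eq:rate}
 \|x_n-x_*\|\le t_c\,(\delta/r)^{(k+1)^n}.
\end{equation}
For the family \eqref{eq:update}, $x_*-x_0$ is the sum of the inverse Born
series for $d=y-f(x_0)$, whatever the value of $k$.
\end{theorem}

By \eqref{eq:tail}, $n$ steps of RIBS($k$) carry the same guarantee as
$(k+1)^n-1$ terms of the series. The radius $r$ cannot be increased. In the real
example of section~\ref{sec:scalar} with $\lambda=1$ and $b_1y>r$, the equation
for $x_*$ has no solution with $|x|<1/\mu$.

\subsection{General regularized inverses}
The next result needs no compatibility.

\begin{theorem}[Local convergence and order of RIBS($k$)]\label{thm:local}
Suppose that near $x_0$ the map $x\mapsto b_1[x]$ is Lipschitz and that, for some
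$\vartheta<1$,
\begin{equation}\label{eq:vartheta}
 \|(I-b_1[x]f'(x))b_1[x]e\|\le\vartheta\|b_1[x]e\|\quad\text{for all $e\in Y$}.
\end{equation}
Let $k\ge1$. If $\|y-f(x_0)\|$ is small enough, RIBS($k$) converges to a point
$x_*$ with $b_1[x_*](y-f(x_*))=0$. If in addition $\vartheta=0$ and
\begin{equation}\label{eq:kernel}
 b_1[x](y-f(x_*))=0\quad\text{for all $x$ near $x_*$},
\end{equation}
then $\|x_{n+1}-x_*\|=O(\|x_n-x_*\|^{k+1})$.
\end{theorem}

Condition \eqref{eq:kernel} holds if $f(x_*)=y$, or if $\ker b_1[x]$ does not
depend on $x$. In finite dimensions the theorem applies with $\vartheta=0$ to
the truncated SVD, provided that no singular value of $a_1$ equals the
threshold. It applies with some $\vartheta\in(0,1)$ to Tikhonov inverses when
$a_1$ is onto.

\subsection{Counterexamples to the conjectured order}
Neither of the additional assumptions in theorem~\ref{thm:local} can be dropped.
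For $f(x)=x$ and the Tikhonov inverse $b_1[x]=1/(1+\tau)$, each step of
RIBS($k$) multiplies the error by $\tau/(1+\tau)$.

For the truncated SVD, which is the choice made in \cite{BGV}, consider
\[
 f(\theta,u)=(1+\epsilon u)(\cos\theta,\sin\theta),\qquad
 y=f(0,\bar u),\qquad x_0=(\theta_0,0).
\]
At $x=(\theta,0)$ the Jacobian has orthogonal columns of lengths $1$ and
$\epsilon$. If the threshold lies between $\epsilon$ and $1$, then
$b_1[x]e=(e\cdot(-\sin\theta,\cos\theta),0)$. The iterates therefore have the
form $x_n=(\theta_n,0)$. On the first axis the map $F$ at $x_n$ is
$z\mapsto\sin z$. By lemma~\ref{lem:feq}, the step is the Taylor polynomial of
degree $k$ of $\arcsin z$ at $z=-(1+\epsilon\bar u)\sin\theta_n$. Hence
\[
 \theta_{n+1}=-\epsilon\bar u\,\theta_n+O(\theta_n^3).
\]
For $0<|\epsilon\bar u|<1$ and small $\theta_0\ne0$, the convergence is exactly
linear for every $k$. The data are exact, and $x_0$ can be arbitrarily close to
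the true parameter. So without a condition such as \eqref{eq:kernel}, the
conjecture in \cite{BGV} is false for all $k\ge2$.

\section{Application to the Schr\"odinger problem with discrete internal
measurements}\label{sec:schro}
In this problem a potential $q$, unknown on a subset $\Omegat$ of a bounded
domain $\Omega$, is sought from finitely many numbers
$\int_\Omega\phi_j\,(-\Delta+q)^{-1}\phi_i$. The boundary condition is
homogeneous Dirichlet. The bounds \eqref{eq:born} with $X=L^\infty(\Omegat)$ are
proved in \cite[lemma~2]{BGV}. Theorems~\ref{thm:outer} and \ref{thm:ribs} thus
apply when $b_1$ is a truncated SVD pseudoinverse.

We now show that the collapse of the radius \eqref{eq:R} as $p\to1$ really
occurs in this problem. Take a bounded reference potential $q_0\ge0$ and one
real bounded source $\phi$. Let $L=-\Delta+q_0$, and let $w$ be the bounded
function equal to $L^{-1}\phi$ on $\Omegat$ and to zero elsewhere. Assume that
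$w\ne0$, and put
\[
 \sigma^2=\int_\Omega w^4>0,\qquad \gamma=\int_\Omega w^3L^{-1}(w^3)>0 .
\]
\begin{itemize}
 \item {\bf Parameter space:} $X=L^\infty(\Omegat)$.
 \item {\bf Measurement space:} $Y=\complex$.
 \item {\bf Forward Born series coefficients:} with the $\eta_j$ acting by
 multiplication,
 \[
 a_n(\eta_1\otimes\cdots\otimes\eta_n)
 =(-1)^n\int_\Omega w\,\eta_1L^{-1}\eta_2\cdots L^{-1}\eta_n\,w .
 \]
 \item {\bf Regularized inverse:} the $L^2$ Tikhonov inverse
 $b_1d=-d\,w^2/(\sigma^2+\tau)$.
\end{itemize}
The operator $S=wL^{-1}w$ is compact, self-adjoint and nonnegative on
$L^2(\Omega)$. We need the following exact form of theorem~\ref{thm:contr}.

\begin{lemma}\label{lem:stieltjes}
Let $0<\lambda<1$ and $\Phi(z)=\lambda\sum_j\pi_jz/(1-\nu_jz)$. Here $\pi_j>0$,
$\sum_j\pi_j=1$, and $\nu_1>\nu_2>\cdots\ge0$ is a finite or null sequence with
$\nu_1>0$. The radius of convergence of the formal solution of
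$c(z)+c(\Phi(z))-c(\lambda z)=z$ equals the unique fixed point of $\Phi$ in
$(0,1/\nu_1)$.
\end{lemma}

\begin{theorem}[Exact radius for Tikhonov regularization]\label{thm:schro}
For $\tau>0$, let $z_\tau$ be the least positive solution of
$\langle w^2,(I-zS)^{-1}w^2\rangle=\sigma^2+\tau$. The radius of convergence of
the classical series in the variable $d$ is
\[
 (\sigma^2+\tau)z_\tau\le\tau(\sigma^2+\tau)/\gamma .
\]
In particular, for any fixed $d\ne0$ the classical series diverges for all
sufficiently small $\tau>0$. The modified series converges in a disk that does
not depend on $\tau\ge0$.
\end{theorem}

\begin{proof}
Let $v=-w^2$ and $\lambda=\sigma^2/(\sigma^2+\tau)$. Then
$a_n(v^{\otimes n})=\langle w^2,S^{n-1}w^2\rangle$. By the spectral theorem,
$F(zv)=\Phi(z)v$ with $\Phi$ as in lemma~\ref{lem:stieltjes} and
$\sum_j\pi_j\nu_j=\gamma/\sigma^2$. Thus $C(zv)=c(z)v$, and the fixed point of
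$\Phi$ is $z_\tau$. As $b_1d=dv/(\sigma^2+\tau)$, this gives the radius. The upper
bound follows from
\[
 1+\frac{\tau}{\sigma^2}=\sum_j\frac{\pi_j}{1-\nu_jz_\tau}
 \ge1+\frac{\gamma z_\tau}{\sigma^2}.
\]
The last assertion follows from theorem~\ref{thm:outer}, since
$\|b_1\|\le\|w\|_\infty^2/\sigma^2$.
\end{proof}

\section{Discussion}\label{sec:disc}
Local convergence of the classical inverse Born series is guaranteed in exactly
two situations: when $b_1$ is an outer inverse, and when $\rho(b_1a_1)<1$. The
second does not pass continuously into the first. A better Tikhonov inverse can
give a smaller radius of convergence, and a slight overshoot of $b_1a_1$ can
destroy convergence altogether. The modified series has no such defect, and it
coincides with the classical one for a truncated SVD. For restarting, our
results favor the update \eqref{eq:update} over a new truncated SVD at each
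step, because it keeps both the limit of the series and the order $k+1$.

The radii $R$ and $r$ are optimal over all maps with the given constants, and a
particular map may do better. We do not claim that the constants in
\eqref{eq:stab1} and \eqref{eq:err1} are optimal. When
$\rho(b_1a_1)<1\le\|b_1a_1\|$, our radius depends on the choice of an equivalent
norm. Theorem~\ref{thm:schro} is proved for one source only, and it would be
interesting to extend it to several.

\appendix
\section{Convergence and divergence of inverse Born series}\label{app:series}

\subsection{Proof of the functional equation (lemma~\ref{lem:feq})}
\begin{proof}
Substituting $b_m=c_mb_1^{\otimes m}$ in \eqref{eq:classical} gives
\eqref{eq:cn} by induction. The part of degree $n$ of $C(F(z))-C(Pz)$ is
\[
 \sum_{m<n}\sum_{|s|=n}c_m\big(A_{s_1}(z^{\otimes s_1})\otimes\cdots\otimes
 A_{s_m}(z^{\otimes s_m})\big),
\]
because the term with $m=n$ cancels. This proves \eqref{eq:feq}. It also proves
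uniqueness, since only parts of $C$ of degree less than $n$ occur.

Let $b_1$ be an outer inverse. Then $Z=\ran b_1=\ker(I-P)$ is closed and contains
the values of all the $A_n$. On $Z$, equation \eqref{eq:feq} reads
$C\circ F=\mathrm{id}$. The modified series is $H(b_1d)$, where $H$ is the formal
solution of $H(z)+N(H(z))=z$. Its terms map $Z$ to $Z$, so $F\circ H=\mathrm{id}$
on $Z$. Hence $C=C\circ F\circ H=H$ on $Z$.
\end{proof}

\subsection{Proof of convergence in the contractive case (theorem~\ref{thm:contr})}
\label{app:contr}
\begin{proof}
Let $\varphi(t)=pt+\psi(t)$, so that $\|A_n\|\le\varphi_n$. Since $\varphi(R)=R$,
the numbers $\pi_n=\varphi_nR^{n-1}$ form a probability distribution on the
positive integers. We claim that $\|c_n\|\le R^{1-n}$. This is true for $n=1$. If
it is true for all smaller indices, then \eqref{eq:cn} gives
\[
 \|c_n\|\le\sum_{m<n}R^{1-m}\sum_{|s|=n}\varphi_{s_1}\cdots\varphi_{s_m}
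 =R^{1-n}\sum_{m<n}\sum_{|s|=n}\pi_{s_1}\cdots\pi_{s_m}.
\]
The last inner sum is the probability that a random walk started at $0$, with
step distribution $\pi$, is at $n$ after $m$ steps. The walk is strictly
increasing, so these events are disjoint for different $m$. The double sum is
therefore at most one, which proves the claim and the bound on
$b_n(d^{\otimes n})$.

For $\|z\|,\|z'\|<R$, changing one argument at a time gives
\[
 \|C(z)-C(z')\|\le\|z-z'\|\sum_{n\ge1}\sum_{i+j=n-1}
 \Big(\frac{\|z\|}R\Big)^i\Big(\frac{\|z'\|}R\Big)^j
 =\frac{\|z-z'\|}{(1-\|z\|/R)(1-\|z'\|/R)}.
\]
This proves \eqref{eq:stab1}. If $\|h\|<R$, then
$\|F(h)\|\le\varphi(\|h\|)<R$. The full expansion of $C(F(h))$ is dominated by
$\sum_mR^{1-m}\varphi(\|h\|)^m<\infty$, so it may be rearranged by degree. Thus
\eqref{eq:feq} holds at $z=h$ as an identity in $X$. Since $h_*=C(F(h))$, we
obtain \eqref{eq:err1}. The divergent example is in section~\ref{sec:swap}.
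\end{proof}

\subsection{Proof of convergence of the modified series (theorem~\ref{thm:outer})}
We state the scalar majorant for a general base point, as we need this for
RIBS($k$). For $0\le t<t_c$, let $G_t(\omega)=\sum_{j\ge1}g_j(t)\omega^j$ be the
formal solution of $\chi(t+G)-\chi(t)=\omega$, that is, of
\begin{equation}\label{eq:G}
 \chi'(t)G=\omega+\sum_{m\ge2}\psi_m(t)G^m .
\end{equation}
Comparing coefficients shows that all the $g_j(t)$ are positive.

\begin{lemma}\label{lem:maj}
If $0\le\omega\le r-\chi(t)$, then $t+G_t(\omega)=t_-(\chi(t)+\omega)$. For larger
$\omega$ the series $G_t(\omega)$ diverges.
\end{lemma}
\begin{proof}
Suppose that the series converges at some $\omega\ge0$. By positivity its sum $G$
satisfies \eqref{eq:G}. This forces $t+G<1/\mu$ and
$\chi(t+G)=\chi(t)+\omega$, so $\omega\le r-\chi(t)$. Conversely, let
$\omega\le r-\chi(t)$. Then $\Delta=t_-(\chi(t)+\omega)-t\ge0$ solves
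\eqref{eq:G}. The partial sums $\Sigma_n$ satisfy
$\chi'(t)\Sigma_{n+1}\le\omega+\sum_m\psi_m(t)\Sigma_n^m$, so $\Sigma_n\le\Delta$
by induction. The sum is thus a solution that is at most $\Delta$, and so it
equals $\Delta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:outer}]
By lemma~\ref{lem:feq} it suffices to treat the modified series. Comparing
\eqref{eq:modified} with \eqref{eq:G} at $t=0$ gives $\|h_n\|\le g_n(0)\delta^n$
by induction. Since $G_0(\delta)=t_-(\delta)$ and $G_0(r)=t_c$, we obtain absolute
convergence and \eqref{eq:tail}. Summing \eqref{eq:modified} over $n$ gives
\begin{equation}\label{eq:limit}
 h_*+N(h_*)=b_1d .
\end{equation}

Write $\chi[t,t']$ and $\psi[t,t']$ for divided differences. If $\|z\|\le t$ and
$\|z'\|\le t'$ with $t,t'<1/\mu$, changing one argument at a time gives
$\|N(z)-N(z')\|\le\psi[t,t']\|z-z'\|$. Therefore
\begin{equation}\label{eq:dd}
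 \chi[t,t']\,\|z-z'\|\le\|z+N(z)-z'-N(z')\|.
\end{equation}
Taking $z=h_*$, $z'=h_*'$, $t=t_-(\delta)$ and $t'=t_-(\delta')$ proves
\eqref{eq:stab2}. Next take $z=h$, $z'=h_*$, $t=\|h\|$ and $t'=t_-(\delta)$. By
\eqref{eq:limit} the right side of \eqref{eq:dd} is $\|(I-P)h-b_1e\|$. By
\eqref{eq:factor} we have
$\chi[t,t']=(1+\kappa)\mu(t_+(\delta)-t)/(1-\mu t)>0$. This proves
\eqref{eq:err2}. Optimality was shown in section~\ref{sec:scalar}.
\end{proof}

\subsection{Proof of the characterization of local convergence
(theorem~\ref{thm:char})}
We detect divergence through the Borel transform. A series $\sum u_nz^n$ has a
positive radius of convergence exactly when $\sum u_n\zeta^n/n!$ is an entire
function of exponential type. For such an entire function $u\not\equiv0$, let
\[
 J(\zeta)=\limsup_{t\to+\infty}t^{-1}\log|u(t\zeta)|
\]
be its indicator. By P\'olya's theorem, $J$ is the support function of a nonempty
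compact convex set \cite[chapter~5]{Boas}. In particular $J$ is finite,
continuous and positively homogeneous, and $J(\zeta)+J(-\zeta)\ge0$.

\begin{lemma}\label{lem:entire}
Let $u$ be an entire function of exponential type.
\begin{enumerate}
 \item[(a)] If $u(\zeta)=1+\lambda(1-e^\zeta)u(\lambda\zeta)$ for all $\zeta$,
 where $\lambda\in\complex$ and $|\lambda|\ge1$, then $\lambda=1$.
 \item[(b)] The identity $u(\zeta)=1+(1-e^\zeta)u(\zeta+1)$ is impossible.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $u(0)=1$, so $u\not\equiv0$.

(a) Adding a constant to $u$ does not change $J^+=\max(J,0)$. Also
$t^{-1}\log|1-e^{t\zeta}|\to(\Re\zeta)^+$ when $\Re\zeta\ne0$. Hence, for these
$\zeta$ and by continuity for all $\zeta$,
\[
 J^+(\zeta)=\big((\Re\zeta)^++J(\lambda\zeta)\big)^+\ge J^+(\lambda\zeta).
\]
On the unit circle, the mean of $J^+(\lambda\zeta)$ is $|\lambda|\ge1$ times the
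mean of $J^+(\zeta)$. So equality holds everywhere. For $\Re\zeta>0$, equality
forces $J(\lambda\zeta)\le-\Re\zeta$. It follows that $J^+(\zeta)=0$ and
$J^+(-\zeta)=J^+(-\lambda\zeta)\ge\Re\zeta>0$. The open set $\{J^+>0\}$ is thus
the open left half-plane. It is invariant under multiplication by $\lambda$, so
$\lambda>0$. The mean of $J^+$ is positive, so $|\lambda|=1$.

(b) For real $\zeta\le0$ we have $|u(\zeta)|\le1+|u(\zeta+1)|$. So $u$ grows at
most linearly along the negative axis, and $J(-1)\le0$. For $\zeta\ge2$ we use
$|u(\zeta+1)|\le(1+|u(\zeta)|)/(e^\zeta-1)$. This shows first that $u$ is bounded
on the positive axis, and then that it is $O(e^{-\zeta})$ there. Thus
$J(1)+J(-1)\le-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:char}]
Assume (i). For an outer inverse, (ii) follows from theorem~\ref{thm:outer}. If
$\rho(P)<\theta<1$, then $\sup_{j\ge0}\theta^{-j}\|P^jx\|$ is an equivalent norm
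on $X$ in which $P$ has norm at most $\theta$. So (ii) follows from
theorem~\ref{thm:contr}. Clearly (ii) implies (iii).

Now assume (iii) and $\rho(P)\ge1$. We must show that $Pb_1=b_1$. Below, $K$
denotes constants that may change from line to line.

\smallskip\noindent{\em Step 1: a family of test maps.}
For $\ell\in X^*$ consider $d(h)=a_1h/(1-\ell(h))$. This is a Born series with
first coefficient $a_1$, and $F(z)=Pz/(1-\ell(z))$. Let $C_n(\ell,z)$ be the part
of degree $n$ of the corresponding series $C$. By \eqref{eq:feq}, $C_1=z$ and
\begin{equation}\label{eq:test}
 C_n(\ell,z)=-\sum_{m=1}^{n-1}\binom{n-1}{m-1}\ell(z)^{n-m}C_m(\ell,Pz).
\end{equation}
So $C_n$ is a continuous polynomial on $X^*\times X$, homogeneous of degree $n-1$
in $\ell$ and of degree $n$ in $z$. For small $\epsilon>0$ we have
$b_1d(\epsilon z)=\epsilon'Pz$ with $\epsilon'\ne0$. By (iii), $C_n(\ell,Pz)$
grows at most exponentially in $n$ for each $(\ell,z)$. By \eqref{eq:test}, so
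does $C_n(\ell,z)$.

We make this bound uniform by using the polynomial dependence on parameters, an
idea familiar from small divisor problems \cite{PM}. The closed sets
$\{(\ell,z):\|C_n(\ell,z)\|\le K^n\text{ for all }n\}$, $K\in\mathbb N$, cover
$X^*\times X$. By Baire's theorem one of them contains a closed ball, with center
$w_0$ and radius $\epsilon$, say. Put $m=2n-1$. The symmetric $m$-linear map
associated with $C_n$ is given by the polarization formula
\[
 (w_1,\ldots,w_m)\mapsto\frac1{2^mm!}\sum_{\varepsilon_i=\pm1}
 \varepsilon_1\cdots\varepsilon_m\,
 C_n(w_0+\varepsilon_1w_1+\cdots+\varepsilon_mw_m).
\]
Taking $\|w_i\|\le\epsilon/m$ shows that its norm is at most $K^n(e/\epsilon)^m$.
If $X$ is real, we pass to its complexification until the end of step~4. This
preserves \eqref{eq:test} and costs only another exponential factor. We obtain
$\|C_n(\ell,z)\|\le K^n\|\ell\|^{n-1}\|z\|^n$.

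The function $U(\ell,z)=\sum_nC_n(\ell,z)/(n-1)!$ is therefore entire. By the
last bound and \eqref{eq:test},
\begin{equation}\label{eq:U}
 \|U(\ell,z)\|\le K\|z\|e^{K\|\ell\|\|z\|},\qquad
 U(\ell,z)=z+(1-e^{\ell(z)})U(\ell,Pz).
\end{equation}
Iterating the identity gives, as formal power series in $\zeta$,
\begin{equation}\label{eq:prod}
 U(\zeta\ell,z)=\sum_{k\ge0}\ \prod_{j=0}^{k-1}
 \big(1-e^{\zeta\ell(P^jz)}\big)\,P^kz .
\end{equation}
The $k$-th term is $O(\zeta^k)$, so each Taylor coefficient is a finite sum.

We shall twice use the following consequence of Cauchy's estimates. If entire
functions with values in a Banach space are bounded by $Ke^{K|\zeta|}$ and their
Taylor coefficients converge, then they converge to an entire function with the
same bound.

\smallskip\noindent{\em Step 2: $1$ is an approximate eigenvalue.}
Let $\lambda$ be a point of the spectrum of $P$ with $|\lambda|=\rho(P)$. It lies
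on the boundary of the spectrum, so there are unit vectors $v_i$ with
$(P-\lambda)v_i\to0$. Choose $\ell_i\in X^*$ with $\ell_i(v_i)=\|\ell_i\|=1$. Then
$\ell_i(P^jv_i)\to\lambda^j$ for each $j$. By \eqref{eq:prod}, the Taylor
coefficients of $\ell_i(U(\zeta\ell_i,v_i))$ converge to those of
\[
 u(\zeta)=\sum_{k\ge0}\lambda^k\prod_{j=0}^{k-1}\big(1-e^{\lambda^j\zeta}\big).
\]
So $u$ is entire of exponential type, and
$u(\zeta)=1+\lambda(1-e^\zeta)u(\lambda\zeta)$. Lemma~\ref{lem:entire}(a) gives
$\lambda=1$.

\smallskip\noindent{\em Step 3: $P^m(P-I)^m=0$ for some $m$.}
Let $D_i(\zeta)$ be the derivative of $z\mapsto U(\zeta\ell_i,z)$ at $z=v_i$. By
\eqref{eq:U} and Cauchy's estimates, $\|D_i(\zeta)\|\le Ke^{K|\zeta|}$. Let
$\Pi_iz=\ell_i(z)v_i$, which is a projection of norm one, and put $t=1-e^\zeta$.
We differentiate \eqref{eq:prod} and use $P^jv_i-v_i\to0$. Up to errors that tend
to zero in norm as $i\to\infty$, each Taylor coefficient of $D_i$ equals that of
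\[
 \sum_{k\ge0}t^kP^k-\zeta e^\zeta\sum_{j\ge0}\sum_{k>j}t^{k-1}\Pi_iP^j
 =(I-\zeta\Pi_i)(I-tP)^{-1}.
\]
Now $((1-\zeta)I+\zeta\Pi_i)(I-\zeta\Pi_i)=(1-\zeta)I$. So the Taylor coefficients
of $((1-\zeta)I+\zeta\Pi_i)D_i(\zeta)$ converge to those of
$(1-\zeta)(I-tP)^{-1}$. This germ therefore extends to an entire function $V$
with $\|V(\zeta)\|\le Ke^{K|\zeta|}$. By the identity theorem,
\[
 V(\zeta)\big(I-(1-e^\zeta)P\big)=\big(I-(1-e^\zeta)P\big)V(\zeta)=(1-\zeta)I
 \quad\text{for all $\zeta$}.
\]
Any $\xi\ne0$ can be written as $e^\zeta$ with $1\le\Im\zeta<1+2\pi$, and then
$|1-\zeta|\ge1$. Hence $I-(1-\xi)P$ is invertible, and the norm of its inverse is
at most $K\max(|\xi|,|\xi|^{-1})^K$. The inverse is holomorphic on
$\complex\setminus\{0\}$, so it is a Laurent polynomial in $\xi$. Thus
$(1-t)^m\sum_kt^kP^k$ is a polynomial in $t$ for some $m$. For $k\ge m$ its
coefficient of $t^k$ is $P^{k-m}(P-I)^m$. The claim follows after increasing $m$.

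\smallskip\noindent{\em Step 4: $P^m(P-I)=0$.}
By step~3 it suffices to show that $\ker(P-I)^2=\ker(P-I)$. If this fails, there
are independent vectors $v,w$ with $Pv=v$ and $Pw=w+v$. Choose
$\ell,\ell'\in X^*$ with
\begin{equation}\label{eq:dual}
 \ell(v)=\ell'(w)=1,\qquad\ell(w)=\ell'(v)=0 .
\end{equation}
By \eqref{eq:U}, the function $u(\zeta)=\ell'(U(\ell,w+\zeta v))$ is entire of
exponential type and satisfies $u(\zeta)=1+(1-e^\zeta)u(\zeta+1)$. This
contradicts lemma~\ref{lem:entire}(b).

\smallskip\noindent{\em Step 5: $Pb_1=b_1$.}
We return to the original space $X$, where $P^m(P-I)=0$ also holds. Suppose that
$(P-I)b_1y\ne0$ for some $y$. The last nonzero vector $w$ in the sequence
$P^j(P-I)b_1y$ lies in $\ran b_1$ and satisfies $Pw=0$. Since $\rho(P)\ge1$, there
is a nonzero $v\in\ran P^m$, and $Pv=v$. Write $v=b_1\tilde v$ and
$w=b_1\tilde w$, choose $\ell,\ell'$ as in \eqref{eq:dual}, and consider the Born
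series
\[
 d(h)=a_1h+\frac{\ell(h)}{1-\ell(h)}\big(\ell(h)\tilde v+\ell'(h)\tilde w\big).
\]
On the plane spanned by $v$ and $w$ we have
\[
 F(\xi v+\eta w)=\frac{\xi}{1-\xi}(v+\eta w),\qquad P(\xi v+\eta w)=\xi v.
\]
Apply $\ell'$ to \eqref{eq:feq} on this plane. The resulting equation has a
unique formal solution, namely $\ell'(C(\xi v+\eta w))=\eta B(\xi)$ with
\[
 B(\xi)+\frac\xi{1-\xi}B\Big(\frac\xi{1-\xi}\Big)=1 .
\]
The coefficients of $B$ satisfy $B_0=1$ and $B_{n+1}=-\sum_j\binom njB_j$. Hence
$\sum_nB_n\zeta^n/n!=\exp(1-e^\zeta)$, which is not of exponential type. So $B$
has radius of convergence zero. The classical series then diverges for
$d=d(\xi v+\eta w)$ whenever $\xi$ and $\eta$ are small and nonzero. This
contradicts (iii).
\end{proof}

\begin{remark}\label{rem:scalar}
The example of section~\ref{sec:neumann} is the test map of step~1 with
$P=\lambda$ and $\ell=\mu$. If its classical series converges at one nonzero
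point, then by homogeneity $u(\zeta)=U(\zeta,1)$ is entire of exponential type.
It satisfies the equation of lemma~\ref{lem:entire}(a). So $|\lambda|<1$ or
$\lambda=1$.
\end{remark}

\subsection{Proof of the exact scalar radius (lemma~\ref{lem:stieltjes})}
\begin{proof}
On $(0,1/\nu_1)$ the quotient $\Phi(z)/z$ increases from $\lambda$ to $\infty$, so
there is a unique fixed point $z_0$. The coefficient bound of \ref{app:contr},
with $\Phi$ in place of $\varphi$, shows that the radius is at least $z_0$.
Suppose that it is larger. Let $\mathcal S$ be the largest open set, star-shaped
about $0$, to which $c$ extends holomorphically. We show that
$\mathcal S=\complex$.

For $\xi\ne0$ with $\Re\xi\le0$, let
$D_\xi=\{0\}\cup\{z\neq0:\Re(\xi/z)\ge1\}$. This is the closed disk with diameter
$[0,\xi]$, and the union of these disks is $\complex\setminus(0,\infty)$. The map
$z\mapsto z/(1-\nu z)$ with $\nu\ge0$ subtracts $\nu$ from $1/z$, so it maps
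$D_\xi$ into itself. By convexity, $\Phi(D_\xi)\subset D_{\lambda\xi}$. If
$D_{\lambda\xi}\subset\mathcal S$, then $z+c(\lambda z)-c(\Phi(z))$ extends $c$ to
a convex neighborhood of $D_\xi$, and so $D_\xi\subset\mathcal S$. Small disks lie
in $\mathcal S$, hence all of them do.

Suppose that $b>z_0$ is the first point of the positive axis outside
$\mathcal S$. Let $\Gamma:[0,\infty)\to[0,1/\nu_1)$ be the real analytic inverse of
$\Phi$. Since $b>z_0$, we have $\Gamma([0,b])\subset[0,b)$. The formula
\[
 c(y)=\Gamma(y)+c(\lambda\Gamma(y))-c(\Gamma(y))
\]
then extends $c$ to a convex neighborhood of $[0,b]$, which is a contradiction.

So $c$ is entire, and $c(\Phi(z))=z+c(\lambda z)-c(z)$ away from the poles of
$\Phi$. The right side is bounded near the pole $1/\nu_1$, where $\Phi$ takes all
sufficiently large values. By Liouville's theorem $c$ is constant. This
contradicts $c'(0)=1$.
\end{proof}

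\section{Restarted inverse Born series}\label{app:ribs}

\subsection{Proof of convergence in the optimal ball (theorem~\ref{thm:ribs})}
\begin{proof}
By \eqref{eq:compat}, $f'(x)b_1[x]-I$ maps into $\ker b_1\subset\ker b_1[x]$. So
$b_1[x]$ is an outer inverse of $f'(x)$. By lemma~\ref{lem:feq},
$x_{n+1}-x_n=h_1+\cdots+h_k$, where
\begin{equation}\label{eq:steps}
 h_1=b_1[x_n]e_n,\qquad h_j=-\sum_{m\ge2}\sum_{|s|=j}
 b_1[x_n]a_m[x_n](h_{s_1}\otimes\cdots\otimes h_{s_m}).
\end{equation}
If $\delta=0$ the iterates are constant, so let $\delta>0$. Write $G_t^k$ for the
sum of the first $k$ terms of $G_t$, and define
\[
 t_0=0,\qquad\omega_n=\delta-\chi(t_n),\qquad t_{n+1}=t_n+G_{t_n}^k(\omega_n).
\]
By lemma~\ref{lem:maj} and induction, $\omega_n>0$ and
$t_n<t_{n+1}<t_n+G_{t_n}(\omega_n)=t_-(\delta)$.

\smallskip\noindent{\em Majorization.}
We claim that $\|x_n-x_0\|\le t_n$ and $\|b_1e_n\|\le\omega_n$. This holds for
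$n=0$. Assume it for $n$, and write $g_j=g_j(t_n)$. By \eqref{eq:shift} and
\eqref{eq:compat},
\[
 \|h_1\|\le\omega_n/\chi'(t_n),\qquad
 \|b_1[x_n]a_m[x_n]\|\le\psi_m(t_n)/\chi'(t_n).
\]
Comparing \eqref{eq:steps} with \eqref{eq:G} gives $\|h_j\|\le g_j\omega_n^j$, and
hence $\|x_{n+1}-x_n\|\le t_{n+1}-t_n$. Now expand $f(x_{n+1})$ about $x_n$ and
use $b_1f'(x_n)b_1[x_n]=b_1$. By \eqref{eq:steps}, the linear term cancels
$b_1e_n$ and all terms with $|s|\le k$. What remains is
\begin{equation}\label{eq:resid}
 b_1e_{n+1}=-\sum_{m\ge2}\ \sum_{|s|>k,\ s_i\le k}
 b_1a_m[x_n](h_{s_1}\otimes\cdots\otimes h_{s_m}).
\end{equation}
Thus $\|b_1e_{n+1}\|\le E(\omega_n)$, where
\begin{equation}\label{eq:E}
\begin{aligned}
 E(\omega)&=\sum_{m\ge2}\psi_m(t_n)\sum_{|s|>k,\ s_i\le k}
 g_{s_1}\cdots g_{s_m}\omega^{|s|}\\
 &=\omega+\chi(t_n)-\chi\big(t_n+G^k_{t_n}(\omega)\big).
\end{aligned}
\end{equation}
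The second equality is the same cancellation, applied to \eqref{eq:G}. It gives
$E(\omega_n)=\omega_{n+1}$, which proves the claim.

\smallskip\noindent{\em Rate.}
Put $r_n=r-\chi(t_n)$ and $\theta_n=\omega_n/r_n\in(0,1]$, so that
$\theta_0=\delta/r$. For $0\le\omega\le r_n$, lemma~\ref{lem:maj} gives
$t_n+G^k_{t_n}(\omega)\le t_c$. So \eqref{eq:E} holds on this interval, and its
second form shows that $E'\le1$ there. Its first form has nonnegative
coefficients and vanishes to order at least $k+1$. Hence
$(k+1)E(r_n)\le r_nE'(r_n)\le r_n$, and
\[
 \omega_{n+1}=E(\theta_nr_n)\le\frac{\theta_n^{k+1}r_n}{k+1}\le\frac{\omega_n}{k+1}.
\]
Therefore $\omega_n\to0$ and $t_n\to t_-(\delta)$, and $x_n$ converges to a
solution $x_*$ of $b_1(y-f(x))=0$. Since
$r_{n+1}-\omega_{n+1}=r-\delta=(1-\theta_n)r_n$, we also have
\[
 \theta_{n+1}=\frac{\omega_{n+1}}{\omega_{n+1}+(1-\theta_n)r_n}
 \le\frac{\theta_n^{k+1}}{\theta_n^{k+1}+(k+1)(1-\theta_n)}\le\theta_n^{k+1}.
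\]
The last step is Bernoulli's inequality. Now \eqref{eq:rate} follows from
\[
 \|x_*-x_n\|\le t_-(\delta)-t_n=G_{t_n}(\theta_nr_n)\le\theta_nG_{t_n}(r_n)
 \le\theta_nt_c .
\]

\smallskip\noindent{\em Identification of the limit.}
For the family \eqref{eq:update}, $z=x_n-x_0$ lies in $\ran b_1$. Hence
$z+N(z)=b_1d-b_1e_n$. By \eqref{eq:limit} and \eqref{eq:dd},
\[
 \|x_n-x_0-h_*\|\le\frac{\omega_n}{\chi[t_n,t_-(\delta)]}=t_-(\delta)-t_n\to0 .
 \qedhere
\]
\end{proof}

\subsection{Proof of local convergence and order (theorem~\ref{thm:local})}
\begin{proof}
We work in a small closed ball about $x_0$. The constants $K$ and those in the
$O$ terms are uniform in this ball. Let $z_n=b_1[x_n]e_n$ and
$\delta_n=\|z_n\|$. By lemma~\ref{lem:feq}, $x_{n+1}-x_n=z_n+O(\delta_n^2)$ when
$\delta_n\le1$. Taylor's formula, \eqref{eq:vartheta} and the Lipschitz condition
give
\begin{equation}\label{eq:two}
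\begin{aligned}
 \|b_1[x_n]e_{n+1}\|&\le\vartheta\delta_n+K\delta_n^2,\\
 \|(b_1[x_{n+1}]-b_1[x_n])e_{n+1}\|&\le K\delta_n\|e_{n+1}\|.
\end{aligned}
\end{equation}
The sum of the left sides bounds $\delta_{n+1}$. Put
$\vartheta'=(1+\vartheta)/2$, and suppose that $\delta_j\le(\vartheta')^j\delta_0$
for $j\le n$. Then $\delta_n$, $\|x_{n+1}-x_0\|$ and $\|e_{n+1}\|$ are
$O(\|e_0\|)$, uniformly in $n$. If $\|e_0\|$ is small, $x_{n+1}$ thus stays in the
ball, and \eqref{eq:two} gives $\delta_{n+1}\le\vartheta'\delta_n$. By induction
this holds for all $n$.

So $x_n$ converges to a zero $x_*$ of the Lipschitz map
$x\mapsto b_1[x](y-f(x))$, and
\begin{equation}\label{eq:equiv}
 K^{-1}\delta_n\le\|x_n-x_*\|\le K\delta_n .
\end{equation}

If $\vartheta=0$, then $b_1[x_n]$ is an outer inverse of $f'(x_n)$. So
\eqref{eq:steps} holds, and so does \eqref{eq:resid} with $b_1[x_n]$ in place of
$b_1$. Since $h_j=O(\delta_n^j)$, the first bound in \eqref{eq:two} improves to
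$K\delta_n^{k+1}$. Under \eqref{eq:kernel} and for large $n$, we may replace
$e_{n+1}$ in the second bound by $f(x_*)-f(x_{n+1})$, which is $O(\delta_{n+1})$.
Hence
\[
 \delta_{n+1}\le K\delta_n^{k+1}+K\delta_n\delta_{n+1}.
\]
For large $n$ the last term can be absorbed on the left, and \eqref{eq:equiv}
completes the proof.
\end{proof}

\end{document}
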